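# DIRECTIONAL QUANTILES AND HALFSPACE DEPTH CONTOURS: FROM BAHADUR REPRESENTATIONS TO EXACT REMAINDERS

Claude

*Autonomous unpublished manuscript*

Hallin, Paindaveine and Šiman obtained a Bahadur representation for each of their directional quantile hyperplanes, and showed that these hyperplanes envelop Tukey's depth regions. Here the representation is made uniform in direction and order, and its remainder is determined exactly. Over a $d$-dimensional index set, the remainder is almost surely equivalent to an explicit random multiple of $n^{-3/4}(d\log n)^{1/2}$, up to a term of the order of the largest observation divided by $n$. That term cannot be removed, and this yields necessary and sufficient tail conditions for Kiefer's rates. The identity between empirical quantile regions and depth regions is extended to all data sets. The rate, however, does not pass through this identity: for regular depth contours, the remainder is almost surely equivalent to an explicit constant times $(\log n/n)^{2/3}$.

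**1. Introduction: Bahadur representations for quantiles and for depth.** This paper determines how far multivariate sample quantiles, and the depth contours they generate, are from their linear approximations. The quantiles are those of Hallin, Paindaveine and Šiman [10], namely the regression quantiles of Koenker and Bassett [16] computed with an arbitrary unit vector $u$ as the vertical direction. Two results are central in [10]. The first is a Bahadur representation, with remainder $o_P(n^{-1/2})$, for a fixed order $\tau$ and a fixed $u$. The second identifies the envelope of the hyperplanes of order $\tau$ with a halfspace depth contour. The authors note that inference calls for a uniform version of the first result, and they propose using the second to carry Bahadur representations over to depth.

In dimension one, the remainder in Bahadur's representation [3] is completely understood. Kiefer [13] showed that its supremum has almost sure order $n^{-3/4}(\log n)^{1/2}(\log\log n)^{1/4}$, and found the constant. He also found a random equivalent of that supremum in probability; the proof that the equivalence holds almost surely was completed by Deheuvels and Mason [7]. For regression quantiles, upper bounds of order $n^{-3/4}$, up to logarithms, are available [4, 11, 24]. For halfspace depth, there are weak limit theorems [19, 21], concentration inequalities [5] and strong limit theorems [12]. Nolan [21] also showed that the normal direction of an empirical contour converges at the cube-root rate.

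The closest work concerns the quantiles of the projections $u'Z$, considered by Kong and Mizera [18]. Ahidar-Coutrix and Berthet [2] bounded their remainder uniformly in $u$. Very recently, Ahidar-Coutrix [1] found the exact constants for densities with bounded support. They are Kiefer's constants multiplied by the square root of the dimension of the index set, the random equivalent holding in probability.

We prove two exact theorems. Theorem 3.2 is an almost sure version of Kiefer's equivalence for the quantiles of [10]. It allows unbounded support and heavy tails, and it shows precisely when the classical rates hold: for elliptical $t$ distributions with $\nu>2$ degrees of freedom, they hold uniformly in the direction if and only if $\nu\ge4$. Theorem 4.2 gives the exact remainder for depth and for its contours, which turns out to be of the larger order $(\log n/n)^{2/3}$. Two simpler results prepare the way. Theorem 3.1 is the uniform representation asked for in [10], and Theorem 4.1 removes the hypotheses from the empirical quantile–depth identity.

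Section 2 fixes the notation. Sections 3 and 4 treat hyperplanes and contours, respectively, and Section 5 specializes to regression. Section 6 discusses what is not covered. All proofs are in the Appendix.

**2. Definitions and notation.** Let $Z,Z_1,Z_2,\dots$ be i.i.d. in $\mathbb R^k$ with distribution $P$ and empirical measure $P_n$. Write $x:=(1,z')'$, and similarly $X$ and $X_i$, and put $M_n:=\max_{i\le n}|X_i|$. The letters $C$ and $\eta$ denote positive constants that may change from line to line.

A vector $\theta=(-a,c')'$ in $\Omega:=\{\theta\in\mathbb R^{k+1}:c\ne0\}$ defines the hyperplane $\pi(\theta):=\{z:\theta'x=0\}$, the lower halfspace $H^-(\theta):=\{z:\theta'x<0\}$, and its complement, the upper halfspace. Let
$$\rho_\tau(s):=s(\tau-\mathbb I_{[s<0]}),\qquad \Psi_\tau(\theta):=\mathrm E\rho_\tau(\theta'X),\qquad \psi_{\tau,\theta}:=(\tau-\mathbb I_{[\theta'X<0]})X .$$
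Quantiles are indexed by $t=\tau u$ in $\mathcal B^k:=\{t:0<|t|<1\}$, where $\tau=|t|$ and $u\in\mathcal S^{k-1}$. Put $\dot u:=(0,u')'$, and let $\Pi_u$ be the orthogonal projection onto $E_u:=\dot u^\perp$.

DEFINITION 2.1 ([10], Definition 2.2). A $t$-quantile is a minimizer $\theta_t$ of $\Psi_\tau$ subject to $\dot u'\theta=1$. The minimum is denoted by $\lambda_t$. The quantile region $R(\tau)$ is the intersection of the upper halfspaces of all $\tau u$-quantiles, $u\in\mathcal S^{k-1}$.

Replacing $P$ by $P_n$ gives $\theta^{(n)}_t$, $\lambda^{(n)}_t$ and $R^{(n)}(\tau)$. Our results hold for every choice of the minimizers $\theta_t^{(n)}$. The asymptotic results use the following tail bound.

ASSUMPTION $(\mathrm A_p)$. $P$ has a density $f$ with $f(z)\le C|x|^{-k-p}$.

Let $\mu_\theta$ be the measure on $\pi(\theta)$ with density $f/|c|$ with respect to surface measure (counting measure if $k=1$). We call $\theta$ *admissible* if $\mu_\theta\ne0$ and almost every point of $\pi(\theta)$ is a continuity point of $f$. For $p>1$, set
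$$g(\theta):=\mathrm E[X\mathbb I_{[\theta'X<0]}],\qquad K(\theta):=\int xx'\,d\mu_\theta .$$

A compact set $T$ is *$d$-regular*, $d>0$, if it carries a measure giving mass between $C^{-1}r^d$ and $Cr^d$ to every ball of radius $r\le1$ centered in $T$. If $I\subset(0,1)$ is a nondegenerate compact interval, then $Iu$ is $1$-regular and $I\mathcal S^{k-1}$ is $k$-regular. For $k\ge2$, the sphere $\tau\mathcal S^{k-1}$ is $(k-1)$-regular.

**3. Directional quantiles: the exact remainder.** Throughout this section, $T\subset\mathcal B^k$ is compact and $\|\cdot\|$ is the supremum norm over $T$.

3.1. *A uniform representation.* We start from the following assumption.

ASSUMPTION (B). Assumption $(\mathrm A_p)$ holds for some $p>1$, $\mathrm E|Z|^2<\infty$, and each $t\in T$ has an admissible $t$-quantile $\theta_t$.

A comparison with Assumption $(\mathrm A_n')$ of [10] requires some care. Read literally, condition (3.15) there is met by no density, since letting $z_2\to\infty$ in it forces $f$ to be constant. It is natural to impose it only for $|z_1-z_2|\le(1+|z_1|)/2$, and telescoping along rays then gives $(\mathrm A_p)$ with $p>1$. With this reading, and with $\{f>0\}$ as the support, $(\mathrm A_n')$ implies (B) for every $T$. Assumption (B) also covers discontinuous densities, such as uniform densities on convex bodies.

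Let $G_t$ be the Moore–Penrose inverse of $\Pi_uK(\theta_t)\Pi_u$, and let $\psi_t:=\psi_{\tau,\theta_t}$. The linear term and the remainder are
$$W_n(t):=-\sqrt n\,G_tP_n\psi_t,\qquad B_n(t):=\theta^{(n)}_t-\theta_t-n^{-1/2}W_n(t).$$

THEOREM 3.1. *Under Assumption* (B), *$\theta_t$ is unique for each $t\in T$, and*
$$\|B_n\|=o_P(n^{-1/2}),\qquad \sup_{t\in T}\big|\lambda_t^{(n)}-P_n\rho_\tau(\theta_t'X)\big|=O_P(n^{-1}).$$
*Both $W_n$ and $\sqrt n(\theta^{(n)}_\cdot-\theta_\cdot)$ converge weakly in $\ell^\infty(T)^{k+1}$ to a centered Gaussian process $W$ with covariance $G_s\mathrm E[\psi_s\psi_t']G_t$.*

3.2. *The remainder.* An exact result needs somewhat more.

ASSUMPTION (B′). Assumption (B) holds with $p>2$, $T$ is $d$-regular, and, for $t\in T$ and all small $h$,
$$|g(\theta_t+h)-g(\theta_t)+K(\theta_t)h|\le C|h|^{3/2}.\tag{3.1}$$

Condition (3.1) holds if, on a neighborhood of $\{\theta_t\}$, all points are admissible and $K$ is Hölder with exponent $1/2$. Thus (B′) covers multinormal distributions, elliptical $t$ distributions with $\nu>2$, and uniform distributions on convex bodies.

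For $v,w\in\mathbb R^{k+1}$, and for a bounded function $\mathbf w:T\to\mathbb R^{k+1}$, define
$$\sigma_t(w,v):=\Big(\int(v'x)^2|w'x|\,d\mu_{\theta_t}\Big)^{1/2},\qquad \Lambda(\mathbf w):=\sup_{t\in T}\max_{|e|=1}\sigma_t(\mathbf w(t),G_te).$$

THEOREM 3.2. *Let Assumption* (B′) *hold.*

(i) *Almost surely, $\Lambda(W_n)\asymp\|W_n\|^{1/2}=n^{o(1)}$ and*
$$\|B_n\|=(1+o(1))\,\frac{(d\log n)^{1/2}}{n^{3/4}}\,\Lambda(W_n)+O\Big(\frac{M_n}n\Big).\tag{3.2}$$

(ii) *If $k\ge2$ and $T$ contains a sphere $\tau\mathcal S^{k-1}$, then, almost surely,*
$$\|B_n\|\asymp n^{-3/4}(\|W_n\|\log n)^{1/2}+M_n/n .$$

In particular, if $Z$ has a finite moment of order larger than four, the ratio of $\|B_n\|$ to $n^{-3/4}(d\log n)^{1/2}\Lambda(W_n)$ tends to one almost surely. To state the sharp tail conditions, let $\Sigma_t:=\operatorname{Var}W(t)$ and
$$\Lambda^*:=\max_{t\in T}\ \max_{|e|=|y|=1}\sigma_t(\Sigma_t^{1/2}y,G_te).$$

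COROLLARY 3.1. *Let Assumption* (B′) *hold.*

(i) *If $P[|Z|>r]=o(r^{-4}\log^2r)$, then $n^{3/4}(\log n)^{-1/2}\|B_n\|\to\sqrt d\,\Lambda(W)$ in law.*

(ii) *If $\mathrm E\big[|Z|^4(\log|Z|)^{-2}(\log\log|Z|)^{-1};\,|Z|>3\big]<\infty$, then*
$$\limsup_{n\to\infty}\frac{n^{3/4}\|B_n\|}{(\log n)^{1/2}(\log\log n)^{1/4}}=2^{1/4}\sqrt d\,\Lambda^*\quad\text{a.s.}\tag{3.3}$$

(iii) *In the setting of Theorem* 3.2(ii), *the sequence in* (i) *is bounded in probability if and only if $P[|Z|>r]=O(r^{-4}\log^2r)$. If the expectation in* (ii) *is infinite, so is, almost surely, the limit superior in* (3.3).

For the uniform distribution on $[0,1]$ and an interval $T\ni1/2$, the right-hand side of (3.3) is Kiefer's constant $2^{-1/4}$. For an elliptical $t$ distribution with $2<\nu<4$ and $k\ge2$, the remainder over all directions has exact order $n^{-1+1/\nu}$ in probability.

3.3. *Relation with projection quantiles.* The factor $\sqrt d$ has the same origin as in [1]: there are about $n^{d/2}$ nearly uncorrelated increments of the empirical process. The hyperplanes in [1] have prescribed normals, so that their increments are counts over slabs, and moments play no role. The hyperplanes of [10] also tilt. Their increments are sums of the unbounded vectors $X_i$ over wedges, which explains both the functional $\Lambda$ and the term $M_n/n$.

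The lower bound in [1] rests on conditioning and a second moment argument. We apply a concentration inequality to an average of maxima instead, and this is what makes (3.2) hold almost surely. On the other hand, [1] covers all $\tau\in(0,1)$, on the probability scale, so neither result contains the other.

**4. Depth contours: the exact remainder.** The halfspace depth of $z$ is $HD(z):=\inf_uP[u'Z\le u'z]$, and the depth regions are $D(\tau):=\{z:HD(z)\ge\tau\}$. Their empirical versions are $HD_n$ and $D^{(n)}(\tau)$.

4.1. *Quantile regions and depth regions.* Let $q^-_\tau(u)$ and $q_\tau^+(u)$ be the smallest and the largest $\tau$-quantile of $u'Z$. It is known [5, 18], and immediate from the definition, that $D(\tau)=\bigcap_u\{z:u'z\ge q_\tau^-(u)\}$.

THEOREM 4.1. *Let $P$ be any distribution with finite first moments, and let $\tau\in(0,1)$. Some positive multiple of $\theta\in\Omega$ is a $\tau u$-quantile for some $u$ if and only if*
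$$P[\theta'X<0]\le\tau\le P[\theta'X\le0].\tag{4.1}$$
*Hence $R(\tau)=\bigcap_u\{z:u'z\ge q^+_\tau(u)\}$. In particular, $R(\tau)=D(\tau)$ whenever $P$ has connected support, and*
$$R^{(n)}(\tau)=D^{(n)}\big((\lfloor n\tau\rfloor+1)/n\big)$$
*for every data set.*

Theorems 4.1 and 4.2 of [10] assume a density in the population case, and general position and a nonempty interior in the empirical case. The statement above allows ties, flat or empty regions, and the collinear data discussed in [17].

4.2. *The remainder.* Let $k\ge2$, and put $F(\theta):=P[\theta'X<0]$ and $\theta(z,u):=(-u'z,u')'$. When $P$ has a density, $HD(z)=\min_{|u|=1}F(\theta(z,u))$.

ASSUMPTION (C). Assumption $(\mathrm A_p)$ holds for some $p>0$, and $\mathcal Z\subset\mathbb R^k$ is $d$-regular. For each $z\in\mathcal Z$, the minimum above is attained at a unique $u_z$, and $\theta_z:=\theta(z,u_z)$ is admissible. The function $F$ is $C^2$ on a neighborhood of $\{\theta_z:z\in\mathcal Z\}$.

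The main example is a whole contour $\mathcal Z=\partial D(\tau)$, with $d=k-1$. One may also take a piece of a contour, or a region swept out by contours, with $d=k$. For $w\perp u_z$, let
$$f_z:=\mu_{\theta_z}(\mathbb R^k),\qquad m_z(w):=\int|w'(y-z)|\,\mu_{\theta_z}(dy),\qquad Q_z(w):=\frac{d^2}{ds^2}F(\theta(z,u_z+sw))\Big|_{s=0},$$
and
$$\kappa_z:=\sup_{0\ne w\perp u_z}\Big(\frac{3d^2\,m_z(w)^2}{32\,Q_z(w)}\Big)^{1/3}.$$
The quadratic form $Q_z$ is nonnegative, and $\kappa_z=\infty$ exactly when it is singular.

The vector $u_z$ is an inner normal to the contour through $z$. The displacement of the empirical contour along it is
$$\ell_n(z):=\inf\{\ell:z+\ell u_z\in R^{(n)}(HD(z))\}.$$
With $H_z:=H^-(\theta_z)$, define the remainders $r_n$ and $\tilde r_n$ by
$$HD_n(z)-HD(z)=(P_n-P)(H_z)+r_n(z),\qquad \ell_n(z)=-\frac{(P_n-P)(H_z)}{f_z}+\tilde r_n(z).$$

THEOREM 4.2. *Under Assumption* (C),
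$$\lim_{n\to\infty}\Big(\frac n{\log n}\Big)^{2/3}\sup_{z\in\mathcal Z}|r_n(z)|=\sup_{z\in\mathcal Z}\kappa_z\in(0,\infty]\quad\text{a.s.}\tag{4.2}$$
*The limit is finite if and only if every $Q_z$ is positive definite, and in that case*
$$\lim_{n\to\infty}\Big(\frac n{\log n}\Big)^{2/3}\sup_{z\in\mathcal Z}|\tilde r_n(z)|=\sup_{z\in\mathcal Z}\frac{\kappa_z}{f_z}\quad\text{a.s.}\tag{4.3}$$
*The same holds with $D^{(n)}$ in place of $R^{(n)}$.*

As an example, take $P=\mathcal N(0,I_k)$ and $\mathcal Z=\partial D(\tau)$ with $\tau<1/2$, which is the sphere of radius $r=\Phi^{-1}(1-\tau)$. Then $f_z=\varphi(r)$, $m_z(w)=(2/\pi)^{1/2}\varphi(r)|w|$ and $Q_z(w)=r\varphi(r)|w|^2$, so the limit in (4.3) is
$$\Big(\frac{3(k-1)^2}{16\pi\,r\,\varphi(r)^2}\Big)^{1/3}.$$

Every face of an empirical contour lies on a quantile hyperplane, and yet the contour has a larger remainder than these hyperplanes. The reason is that an envelope selects, among neighboring hyperplanes, those that have moved furthest inward. This is the cube-root mechanism of [14, 21]. Theorem 4.2 adds the uniform rate and its almost sure constant.

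**5. Multiple-output quantile regression.** In Section 6 of [10], $Z$ consists of covariates followed by an $m$-variate response, and $u$ is restricted to $\{0\}\times\mathcal S^{m-1}$. Limit distributions and Bahadur representations for this setting are listed there as open. The index set $T=I(\{0\}\times\mathcal S^{m-1})$ is $m$-regular. Theorem 3.1, Theorem 3.2(i) and Corollary 3.1(i)–(ii) therefore apply with $d=m$, provided that the joint distribution of covariates and response satisfies their assumptions. No linear model needs to hold. The case $m=1$ is an exact Kiefer theorem for the Koenker–Bassett process with continuous random design, which we believe to be new as well.

**6. Final comments.** Two restrictions deserve mention. First, (3.3) has no finite counterpart on the whole of $\mathcal B^k$. For the standard normal distribution, $(\Lambda^*)^2\ge(\tau(1-\tau))^{1/2}/\varphi(\Phi^{-1}(\tau))^2$ whenever $\tau u\in T$, and this is unbounded as $\tau\to0$. We have not treated weighted remainders for extreme orders.

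Second, the uniqueness of $u_z$ cannot be dropped; see also [19]. If $\tilde H$ is a second minimizing halfspace, then $r_n(z)\le P_n(\tilde H)-P_n(H_z)+k/n$, so that $r_n(z)$ is not even $o_P(n^{-1/2})$. Theorem 4.2 thus says nothing about the corners of a contour.

## APPENDIX

Both exact theorems are derived from one oscillation law, Proposition A.1, which is an analogue for wedges of Stute's law [22] for intervals. Put
$$\Delta(\theta,h):=\mathbb I_{[(\theta+h)'X<0]}-\mathbb I_{[\theta'X<0]},\qquad A(\theta,\delta):=\{z:|\theta'x|\le\delta|x|\}.$$
Then $\Delta(\theta,h)=0$ unless $Z\in A(\theta,|h|)$. Below, $\Theta$ is an arbitrary compact subset of $\Omega$, on which constants may depend. When $P$ has a density, we discard the null event that $k+1$ observations lie on one hyperplane.

LEMMA A.1. *Assume $(\mathrm A_p)$. Let $0\le q<p$, $\theta,\tilde\theta\in\Theta$ and $\delta>0$.*

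(i) *For $L\ge1$, $\ \mathrm E[|X|^q;Z\in A(\theta,\delta),|X|\ge L]\le C\delta L^{q-p}$.*

(ii) *If $\sin\angle(\theta,\tilde\theta)\ge s\ge\delta$, then $\mathrm E[|X|^q;Z\in A(\theta,\delta)\cap A(\tilde\theta,\delta)]\le C\delta(\delta/s)^\eta$.*

(iii) *Let $\theta$ be admissible, $\theta_j\to\theta$, $w_j\to w$ and $\delta_j\downarrow0$. If $\phi$ is continuous and $|\phi(x)|\le C|x|^q$, then*
$$\frac{\mathrm E[\phi(X)\Delta(\theta_j,\delta_jw_j)]}{\delta_j}\to-\int\phi(x)\,w'x\,d\mu_\theta,\qquad \frac{\mathrm E[\phi(X)|\Delta(\theta_j,\delta_jw_j)|]}{\delta_j}\to\int\phi(x)|w'x|\,d\mu_\theta .$$

Since $\theta_j$ and $w_j$ may vary, the convergence in (iii) is uniform, and the limits are continuous, on compact sets of pairs $(\theta,w)$ with $\theta$ admissible.

PROOF. (i) The part of $A(\theta,\delta)$ where $r\le|x|<2r$ has volume at most $C\delta r^k$. Sum over $r=2^jL$, $j\ge0$.

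(ii) Let $A$ be the part of the intersection where $|x|\le r$. The set $\{bx:z\in A,\ 1/2\le b\le1\}$ lies in
$$\{y\in\mathbb R^{k+1}:|y|\le r,\ |\theta'y|\le\delta r,\ |\tilde\theta'y|\le\delta r\}.$$
Hence $A$ has volume at most $Cr^{k+1}\delta^2/s$. As $|x|^qf$ is bounded, (i) bounds the expectation by $Cr^{k+1}\delta^2/s+C\delta r^{q-p}$. Take $r=(s/\delta)^{1/(2k+2)}$.

(iii) Write $z=y+sc/|c|$ with $y\perp c$. For large $j$, the halfspaces $H^-(\theta_j)$ and $H^-(\theta_j+\delta_jw_j)$ have the form $\{s<s_j(y)\}$ and $\{s<\tilde s_j(y)\}$. The quotient $(\tilde s_j-s_j)/\delta_j$ is bounded by $C(1+|y|)$. It tends to $-w'x/|c|$, evaluated at the point of $\pi(\theta)$ above $y$. Integrate first in $s$, using the continuity of $f$ at almost every such point. Dominated convergence then applies, because $(1+|y|)^{1+q-k-p}$ is integrable on $\mathbb R^{k-1}$. □

We treat two cases together:

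- *Case Q* (quantiles): $Y:=X$, $p>2$ and $\alpha:=1/2$.
- *Case D* (depth): $Y:=1$, $p>0$ and $\alpha:=1/3$.

Let $S_n(\theta,h):=n(P_n-P)[Y\Delta(\theta,h)]$, and define $S_n^L$ in the same way from $Y^L:=Y\mathbb I_{[|Y|\le L]}$.

LEMMA A.2. *In either case, let $L_n\ge1$ be deterministic. Almost surely, for all large $n$ and all $\theta,\theta+h\in\Theta$,*
$$|S_n^{L_n}(\theta,h)|\le C\{(n|h|\log n)^{1/2}+L_n\log n\}.$$

PROOF. Take a $1/n$-net of $\Theta$ with $O(n^{k+1})$ points. Replacing $\theta$ by a nearest net point $\theta_0$ changes $\mathbb I_{[\theta'x<0]}$ only on $A(\theta_0,1/n)$. By Lemma A.1(i), the function $|Y^{L_n}|\mathbb I_{A(\theta_0,1/n)}$ has first and second moments at most $C/n$. For net points $\theta_0,\theta_1$, the function $Y^{L_n}\Delta(\theta_0,\theta_1-\theta_0)$ has second moment at most $C|\theta_1-\theta_0|$. Apply Bernstein's inequality to these polynomially many functions, and then the Borel–Cantelli lemma. □

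Now let $T$ be any $d$-regular set, and let $t\mapsto\theta_t$ be a continuous map with admissible values such that
$$|t-\tilde t|\le C\sin\angle(\theta_t,\theta_{\tilde t})\quad\text{whenever $|t-\tilde t|$ is small enough.}\tag{A.1}$$
In Case Q, $\sigma_t(w,v)$ is as in Section 3.2. In Case D, $v$ is scalar and $\sigma_t(w,v)^2:=v^2\int|w'x|\,d\mu_{\theta_t}$. Put
$$b_n(\delta):=(2dn\delta\log(1/\delta))^{1/2},\qquad Y_n^*:=\max_{i\le n}|Y_i|.$$

PROPOSITION A.1. *There are constants $\gamma>0$ and $C$ with the following property. For each $\varepsilon\in(0,1/8)$, almost surely for all large $n$, the two statements below hold for all $t\in T$, $|w|\le1$, $|v|\le1$ and $\delta\in[n^{-\alpha-\gamma},n^{-\alpha+\gamma}]$.*

(i) *If $t\mapsto\theta_t$ is Lipschitz, then*
$$v'S_n(\theta_t,\delta w)\le(\sigma_t(w,v)+C\sqrt\varepsilon)\,b_n(\delta)+CY_n^* .$$

(ii) *If $\sigma_t(w,v)>C\sqrt\varepsilon$, there is $\tilde t\in T$ with $|\tilde t-t|\le n^{-\varepsilon/5}$ such that, whenever $|\tilde w-w|\le\varepsilon$,*
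$$v'S_n(\theta_{\tilde t},\delta\tilde w)\ge(\sigma_t(w,v)-C\sqrt\varepsilon)\,b_n(\delta)-CY_n^* .$$

By rescaling, $w$ and $v$ may range over any bounded sets. The proof uses two published inequalities. Let $\xi_1,\dots,\xi_N$ be centered functions of $Z$ bounded by $\Xi$, and let $U_j:=\sqrt n\,P_n\xi_j$ and $U:=\max_jU_j$.

- (G) ([6], Proposition 2.1.) Suppose that every $\xi_j$ has variance one. Then the distribution function of $U$ is within $C(\Xi^2\log^7(Nn)/n)^{1/6}$ of that of the maximum of a centered Gaussian vector with the same covariance as $(U_j)$.
- (T) ([15], Theorem 1.2.) Suppose that every $\xi_j$ has variance at most $s^2$. Then, for a universal $\eta$,
$$P[U\le\mathrm EU-1]\le\exp\big\{-\eta\big/\big(s^2+\Xi n^{-1/2}(\mathrm EU+1)\big)\big\}.$$

PROOF OF PROPOSITION A.1. Let $\Theta$ be a compact neighborhood of $\{\theta_t\}$.

*Step 1: truncation.* In Case D, take $L_n:=1$ and $\gamma:=1/10$. In Case Q, choose $\beta,\gamma>0$ with $\beta+\gamma<1/4$ and $\beta p>1/2+\gamma$, which is possible since $p>2$. Set $L_n:=2^{j\beta}$ for $2^{j-1}<n\le2^j$.

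In Case Q, Lemma A.1(i) shows that, for $\theta_0$ in a $1/n$-net of $\Theta$, the set $A(\theta_0,3n^{-1/2+\gamma})\cap\{|x|>L_n\}$ has probability at most $Cn^{-1-\eta}$. It therefore contains $m$ or more observations with probability at most $(Cn^{-\eta})^m$. For a large fixed $m$, these bounds are summable over the net and over $n$. By the same lemma, truncation changes the centering of $S_n$ by at most $Cn^{1/2+\gamma}L_n^{1-p}\le CL_n$. Almost surely, then, for large $n$,
$$|S_n(\theta,h)-S_n^{L_n}(\theta,h)|\le mM_n+CL_n\qquad(\theta\in\Theta,\ |h|\le2n^{-1/2+\gamma}).$$

In both cases, $\log(1/\delta)\asymp\log n$ and
$$L_n\le n^{-\eta}(n\delta)^{1/2}\tag{A.2}$$
for large $n$. It is thus enough to prove (i) and (ii) for $S_n^{L_n}$, without the term $Y_n^*$. Lemma A.1 gives, uniformly,
$$\operatorname{Var}[v'Y^{L_n}\Delta(\theta_t,\delta w)]=\delta\,(\sigma_t(w,v)^2+o(1)).\tag{A.3}$$

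*Step 2: discretization.* Round $\delta$ up to a power of $2$, and shrink $w$ so that $\delta w$ is unchanged. This changes $\sigma_t(w,v)b_n(\delta)$ by a factor $1+o(1)$, so we may assume that $\delta$ is dyadic.

By Lemma A.2 and (A.2), $|S_n^{L_n}(\theta,\delta w)|\le Cb_n(\delta)$. For the same reason, moving $\theta$ and $\theta+\delta w$ by $O(\varepsilon\delta)$ changes this sum by at most $C\sqrt\varepsilon\,b_n(\delta)$. The function $\sigma$ is uniformly continuous in $t$, Hölder with exponent $1/2$ in $w$, and Lipschitz in $v$. We may therefore restrict $w$ and $v$ to fixed $\varepsilon$-nets. In (i), we may restrict $t$ to an $\varepsilon\delta$-net of $T$. In (ii), we may restrict $t$ to a $\delta^\varepsilon$-net, take $\tilde w=w$, and assume that $\sigma:=\sigma_t(w,v)\ge\sqrt\varepsilon$. In the next two steps, $C$ and $\eta$ may depend on $\varepsilon$.

*Step 3: the upper bound.* Split each range $(2^{j-1},2^j]$ of sample sizes into $\lceil1/\varepsilon\rceil$ blocks $(n',n'']$ with $n''\le(1+2\varepsilon)n'$. The level $L_n$ is constant on each block. By (A.2), (A.3) and the maximal form of Bernstein's inequality, with $\sigma=\sigma_t(w,v)$,
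$$P\Big[\max_{n'<n\le n''}v'S_n^{L_n}(\theta_t,\delta w)>(\sigma+\varepsilon)b_{n''}(\delta)\Big]\le\exp\Big\{-\frac{(\sigma+\varepsilon)^2}{\sigma^2+o(1)}\,d\log\frac1\delta\Big\}\le\delta^{d+\eta}.$$
There are $O(j)$ relevant values of $\delta$, and $O(\delta^{-d})$ triples $(t,w,v)$ for each. The total probability is $O(j2^{-\eta j})$, which is summable in $j$. This proves (i).

*Step 4: the lower bound.* Fix $(t,w,v,\delta)$. By regularity, $T$ contains at least $C^{-1}\delta^{-d(1-2\varepsilon)}$ points that lie within $\delta^\varepsilon$ of $t$ and are $\delta^{1-\varepsilon}$-separated. Form $m:=\lfloor\delta^{-d\varepsilon}\rfloor$ disjoint groups, each consisting of $N:=\lfloor\delta^{-d(1-4\varepsilon)}\rfloor$ such points $t_j$.

Let $\xi_j$ be $v'Y^{L_n}\Delta(\theta_{t_j},\delta w)$, standardized to have mean zero and variance one. By (A.2) and (A.3), $|\xi_j|\le n^{1/2-\eta}$. By (A.1) and Lemma A.1(i)–(ii), $|\mathrm E\xi_i\xi_j|\le n^{-\eta}$ for $i\ne j$.

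Let $U^{(l)}$ be the maximum of $U_j$ over the $l$th group. Apply (G), and use Slepian's inequality to compare with Gaussian variables having common correlation $n^{-\eta}$. This shows that $U^{(l)}\ge(1-\varepsilon)(2\log N)^{1/2}$ with probability tending to one, uniformly. Since $U^{(l)}$ dominates a centered variable of variance one, the expectation of its negative part is at most one. Hence
$$(1-2\varepsilon)(2\log N)^{1/2}\le\mathrm EU^{(l)}\le C(\log n)^{1/2},$$
where the upper bound comes from Bernstein's inequality.

The average $\bar U:=m^{-1}\sum_lU^{(l)}$ is itself a maximum. It equals $\max_{\bar\xi}\sqrt n\,P_n\bar\xi$, where $\bar\xi$ runs over all averages of $m$ functions $\xi_j$, one from each group. Every $\bar\xi$ is bounded by $n^{1/2-\eta}$ and has variance at most $m^{-1}+n^{-\eta}$. By (T),
$$P[\bar U\le\mathrm E\bar U-1]\le\exp(-n^\eta).$$
Outside this event, some $U_j$ exceeds $(1-3\varepsilon)(2\log N)^{1/2}$. By (A.3),
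$$v'S_n^{L_n}(\theta_{t_j},\delta w)\ge(1-8\varepsilon)\,\sigma\,b_n(\delta).$$
There are only polynomially many quadruples $(t,w,v,\delta)$, so the Borel–Cantelli lemma applies. Since $2\delta^\varepsilon\le n^{-\varepsilon/5}$ for large $n$, (ii) follows. □

PROOF OF THEOREM 3.1. On $\Omega$, the convex function $\Psi_\tau$ has gradient $\mathrm E\psi_{\tau,\theta}=\tau\mathrm EX-g(\theta)$. By Lemma A.1(iii), its Hessian at $\theta_t$ is $K(\theta_t)$. A nonzero $h\in E_u$ is not proportional to $\theta_t$, so $h'x\ne0$ almost everywhere on $\pi(\theta_t)$. Hence $K(\theta_t)$ is positive definite on $E_u$, and $\theta_t$ is unique.

We have $\Psi_\tau(\theta)\ge C^{-1}|\theta|$, so the $\theta_t$ are bounded. If $t_j\to t$, comparison with the feasible points $\theta_t/\dot u_j'\theta_t$ shows that every limit point of $\theta_{t_j}$ is a $t$-quantile. Thus $\theta_t$, $K(\theta_t)$ and $G_t$ are continuous in $t$, and
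$$e_t(h):=g(\theta_t+h)-g(\theta_t)+K(\theta_t)h=o(|h|)\quad\text{uniformly in }t\in T.$$
It follows that $e'\nabla\Psi_\tau(\theta_t+re)\ge r/C$ for unit vectors $e\in E_u$ and $0<r\le r_0$, where $r_0$ does not depend on $t$. The left-hand side is nondecreasing in $r$, and therefore
$$\min(|\theta-\theta_t|,r_0)\le C\,|\Pi_u\nabla\Psi_\tau(\theta)|\quad\text{whenever }\dot u'\theta=1.\tag{A.4}$$

The coordinates of $X\mathbb I_{[\theta'X<0]}$, $\theta\in\mathbb R^{k+1}$, form VC-subgraph classes with a square integrable envelope. They are Donsker classes [23] and obey the compact law of the iterated logarithm [8]. Since also $M_n=o(\sqrt n)$ almost surely,
$$\zeta_n:=\sup_\theta\big|(P_n-P)[X\mathbb I_{[\theta'X<0]}]\big|+M_n/n$$
is $O_P(n^{-1/2})$, and is $O((\log\log n/n)^{1/2})$ almost surely.

At $\theta_t^{(n)}$, some subgradient of the empirical objective is orthogonal to $E_u$. It differs from $P_n\psi_{\tau,\theta_t^{(n)}}$ only through the at most $k$ observations on $\pi(\theta^{(n)}_t)$. Hence
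$$|\Pi_uP_n\psi_{\tau,\theta_t^{(n)}}|\le kM_n/n.$$
By (A.4), $h_t:=\theta^{(n)}_t-\theta_t$ satisfies $\|h\|\le C\zeta_n$ for large $n$. With $Y=X$ in the definition of $S_n$, we have
$$P_n\psi_{\tau,\theta_t+h_t}=P_n\psi_t+K(\theta_t)h_t-e_t(h_t)-S_n(\theta_t,h_t)/n .$$
Multiply by $G_t$, and use $G_t=G_t\Pi_u$ and $G_tK(\theta_t)h_t=h_t$. This gives, uniformly in $t$,
$$B_n(t)=G_tS_n(\theta_t,h_t)/n+G_te_t(h_t)+O(M_n/n).\tag{A.5}$$

The map $\theta\mapsto X\mathbb I_{[\theta'X<0]}$ is $L^2$-continuous on $\Omega$. Asymptotic equicontinuity therefore gives $\sup_t|S_n(\theta_t,h_t)|=o_P(\sqrt n)$, and so $\|B_n\|=o_P(n^{-1/2})$. Since $G_t\mathrm E\psi_t=0$, the process $W_n$ is a continuous linear image of the empirical process, which proves the weak convergence. Finally, the subgradient inequality and $h_t'\mathrm E\psi_t=0$ give
$$0\le P_n\rho_\tau(\theta_t'X)-\lambda_t^{(n)}\le-h_t'(P_n-P)\psi_t\le C\zeta_n^2 .\qquad\square$$

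PROOF OF THEOREM 3.2(i). We work in Case Q.

*Step 1: the hypotheses of Proposition A.1.* The first-order condition and homogeneity give
$$\tau\mathrm EX-g(\theta_t)=\lambda_t\dot u,\qquad \inf_T\lambda_t>0 .\tag{A.6}$$
Thus $\tau$ is the first coordinate of $g(\theta_t)$, and $t$ is a Lipschitz function of $g(\theta_t)$. The map $g$ is homogeneous of degree zero, and it is Lipschitz on compact subsets of $\Omega$ by Lemma A.1(i). This proves (A.1).

Conversely, let $\tilde t$ be close to $t$, and put $\theta:=\theta_{\tilde t}/\dot u'\theta_{\tilde t}$. Then $|\theta-\theta_{\tilde t}|\le C|t-\tilde t|$, and (A.6) at $\tilde t$ gives $|\Pi_u\nabla\Psi_\tau(\theta)|\le C|t-\tilde t|$. By (A.4), $t\mapsto\theta_t$ is Lipschitz.

*Step 2: the size of $W_n$.* For a unit vector $w\in E_u$, choosing $G_te$ proportional to $w$ shows that $\max_e\sigma_t(w,G_te)>0$. By compactness and homogeneity, $\Lambda(W_n)\asymp\|W_n\|^{1/2}$. We already know that $\|W_n\|=O((\log\log n)^{1/2})$ almost surely. For a lower bound, put
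$$V_n(t):=\sqrt n\,\Pi_u(P_n-P)\psi_t=-\Pi_uK(\theta_t)W_n(t).$$
The first coordinate of $V_n(t)$ is $-\sqrt n(P_n-P)(H^-(\theta_t))$, and $\|V_n\|\le C\|W_n\|$.

By (A.6), the indicators of the infinitely many halfspaces $H^-(\theta_t)$ are distinct in $L^2(P)$. The span of finitely many indicators contains only finitely many indicators. For every $N$, we can therefore choose $N$ of these halfspaces whose indicators have a nonsingular covariance matrix. The vector of the corresponding counts takes any given value with probability $O(n^{-N/2})$, by the concentration function bound for i.i.d. sums [9]. Consequently, $P[\|W_n\|\le n^{-s}]=O(n^{-sN})$ for $0<s<1/2$. Taking $N>1/s$ proves that $\|W_n\|=n^{o(1)}$ almost surely.

*Step 3: preliminary bounds.* Choose $q\in(2,p)$. Almost surely $M_n\le n^{1/q}$ for large $n$, and $n\mathrm E[|X|;|X|>n^{1/q}]\le Cn^{1/q}$. Lemma A.2 with $L_n=n^{1/q}$ shows that for each $s>0$ there is $\eta>0$ such that, almost surely,
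$$\sup_{t\in T,\ |h|\le Cn^{-s}}|S_n(\theta_t,h)|=O(n^{1/2-\eta}).$$
By (A.5) and (3.1), this gives $\sqrt n\|B_n\|=O(n^{-\eta})$. It also gives $|V_n(t)-V_n(\tilde t)|=O(n^{-\eta})$ for $|t-\tilde t|\le n^{-s}$, because
$$\psi_t-\psi_{\tilde t}=(\tau-\tilde\tau)X+X\Delta(\theta_t,\theta_{\tilde t}-\theta_t).$$
Since $W_n(t)=-G_tV_n(t)$ and $G_t$ is uniformly continuous, Step 2 yields, almost surely,
$$\sqrt n\|B_n\|+\sup_{|t-\tilde t|\le n^{-s}}|W_n(t)-W_n(\tilde t)|=o(\|W_n\|).\tag{A.7}$$

*Step 4: conclusion.* Put $\delta:=2n^{-1/2}\|W_n\|=n^{-1/2+o(1)}$ and $\mathbf w_n:=W_n/(2\|W_n\|)$. By (A.7), $h_t=\delta(\mathbf w_n(t)+o(1))$ uniformly in $t$. Proposition A.1(i) gives $\sup_t|S_n(\theta_t,h_t)|\le C(b_n(\delta)+M_n)$. With $v=G_te$, and $\varepsilon\to0$ along a sequence, it also gives
$$\sup_t|G_tS_n(\theta_t,h_t)|\le(\Lambda(\mathbf w_n)+o(1))\,b_n(\delta)+CM_n .$$

For the reverse inequality, choose $(t,e)$ attaining $\Lambda(\mathbf w_n)$ within $\varepsilon$; recall that $\Lambda(\mathbf w_n)$ is bounded away from zero. Let $\tilde t$ be given by Proposition A.1(ii) for $w=\mathbf w_n(t)$ and $v=G_te$. By (A.7), $\tilde w:=h_{\tilde t}/\delta$ is within $o(1)$ of $w$, and $G_{\tilde t}=G_t+o(1)$. Hence
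$$|G_{\tilde t}S_n(\theta_{\tilde t},h_{\tilde t})|\ge(\Lambda(\mathbf w_n)-C\sqrt\varepsilon)\,b_n(\delta)-CM_n .$$
By homogeneity,
$$\Lambda(\mathbf w_n)\,b_n(\delta)/n\sim n^{-3/4}(d\log n)^{1/2}\Lambda(W_n).$$
Finally, (3.1) bounds $|e_t(h_t)|$ by $Cn^{-3/4}\|W_n\|^{3/2}$, which is negligible because $\|W_n\|=o((\log n)^{1/2})$. Now (A.5) yields (3.2). □

PROOF OF THEOREM 3.2(ii). By (i), it suffices to show that almost surely $\|B_n\|\ge M_n/(Cn)$ whenever $n>k$ and $M_n$ exceeds some fixed constant. We show that the linear term jumps at an index where the sample quantile is continuous.

Condition on $Z_i=z$, where $|z|$ exceeds the absolute values of all $\tau$-quantiles of all projections $u'Z$. Taking the normals $\pm z/|z|$ gives two open halfspaces of probability $\tau$, exactly one of which contains $z$. By Theorem 4.1, whose proof is independent of this one, each has the form $H^-(\theta_{\tau u})$. The open set $\{u:\theta_{\tau u}'x<0\}$ is thus a nonempty proper subset of the connected sphere. Fix a boundary point $u$ and a sequence $u_j\to u$ in this set, and put $t:=\tau u$ and $t_j:=\tau u_j$.

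We have $\theta_t'x=0$, and almost surely no other observation lies on $\pi(\theta_t)$. Therefore
$$n^{-1/2}(W_n(t_j)-W_n(t))\to G_tx/n .$$
Since $\dot u'x=-\theta_t'\Pi_ux$, we have $|x|\le C|\Pi_ux|\le C|G_tx|$.

We claim that $\theta_t^{(n)}$ is almost surely unique. Suppose that there are two minimizers, with midpoint $\theta$ and difference $e$, and let $J:=\{l:\theta'X_l=0\}$. Each term of the objective is affine on the segment between them, so $e'X_l=0$ for $l\in J$. As $\theta$ and $e$ are linearly independent, general position gives $|J|\le k-1$. The optimality of $\theta$ implies
$$\sum_{l\notin J}(\tau-\epsilon_l)\Pi_uX_l\in\operatorname{span}\{\Pi_uX_l:l\in J\}$$
for some $\epsilon_l\in\{0,1\}$.

For fixed $J$ and $(\epsilon_l)$, this event is null. To see this, condition on all observations except one with index outside $J\cup\{i\}$. The sum then has a density on a translate of the $(k-1)$-dimensional space $\{0\}\times u^\perp$. The span has dimension at most $k-1$, so it could contain this translate only by being equal to $\{0\}\times u^\perp$. That is impossible, because $k\ge2$ and each $\Pi_uX_l$ has first coordinate one. The claim follows.

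The continuity argument in the proof of Theorem 3.1, applied to $P_n$, now gives $\theta^{(n)}_{t_j}\to\theta^{(n)}_t$. Hence $B_n(t_j)-B_n(t)\to-G_tx/n$, and $\|B_n\|\ge|X_i|/(Cn)$. Take the maximum over $i$. □

PROOF OF COROLLARY 3.1. Let $a_n:=n^{1/4}(\log n)^{1/2}$, so that $n\asymp a_n^4/\log^2a_n$. Since $P[M_n\le r]=P[|X|\le r]^n$, the tail condition in (i) gives $M_n=o_P(a_n)$, and the one in (iii) is equivalent to $M_n=O_P(a_n)$. By the Borel–Cantelli lemmas, $\limsup M_n/(a_n(\log\log n)^{1/4})$ is almost surely zero or infinite according as the expectation in (ii) is finite or infinite. The functional $\Lambda$ is continuous, so (i) and (iii) follow from Theorems 3.1 and 3.2.

By the compact law of the iterated logarithm, $W_n/(2\log\log n)^{1/2}$ is almost surely relatively compact. Its limit points are the functions $t\mapsto G_t\mathrm E[\psi_t\xi]$, where $\xi$ is a centered function of $Z$ with $\mathrm E\xi^2\le1$. At each $t$, their values fill $\{\Sigma_t^{1/2}y:|y|\le1\}$. Thus $\limsup\Lambda(W_n)/(2\log\log n)^{1/4}=\Lambda^*$, and (3.2) gives (ii). □

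PROOF OF THEOREM 4.1. Minimizing over the intercept shows that (4.1) is necessary. For sufficiency, we choose $u$ as in [10], after splitting the mass of the hyperplane. Take $b\in[0,1]$ such that $\chi:=\mathbb I_{[\theta'X<0]}+b\,\mathbb I_{[\theta'X=0]}$ has mean $\tau$, and let $y:=\mathrm E[(\tau-\chi)Z]$. For every $\tilde\theta=(-\tilde a,\tilde c')'$,
$$\Psi_\tau(\tilde\theta)\ge\mathrm E[(\tau-\chi)\tilde\theta'X]=\tilde c'y,$$
with equality at the positive multiples of $\theta$.

If $\Psi_\tau(\theta)=0$, then $\theta/|c|$ is a quantile in the direction $c/|c|$. Otherwise $c'y>0$, and we take $u:=y/|y|$. The lower bound then equals $|y|$ for every feasible $\tilde\theta$, and it is attained at $\theta/u'c$. This proves the first assertion, and with it the formula for $R(\tau)$.

If $P$ has connected support, so does each projection, and $q^+_\tau=q^-_\tau$. Under $P_n$, $q_\tau^+(u)$ is the order statistic of rank $\lfloor n\tau\rfloor+1$ of the $u'Z_i$. This is also their smallest quantile of order $(\lfloor n\tau\rfloor+1)/n$. □

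PROOF OF THEOREM 4.2. We work in Case D, with index set $\mathcal Z$.

*Step 1: the hypotheses of Proposition A.1.* By uniqueness, $u_z$ is continuous in $z$. By minimality and homogeneity, $\nabla F(\theta_z)$ is orthogonal to $\theta(z,w)$ for every $w\in\mathbb R^k$. Together with Lemma A.1(iii), this gives
$$\nabla F(\theta_z)=-f_z\,(1,z')',\tag{A.8}$$
which is Dupin's centroid property (see [20]). The coordinates of $z$ are thus ratios of partial derivatives of $F$ at $\theta_z$. These ratios are $C^1$ and homogeneous of degree zero, so (A.1) holds.

If all the $Q_z$ are positive definite, the implicit function theorem shows that $z\mapsto\theta_z$ is Lipschitz. By compactness, we then also have $\sup_z\kappa_z<\infty$ and
$$F(\theta(z,u))-F(\theta_z)\ge C^{-1}|u-u_z|^2\qquad(z\in\mathcal Z,\ |u|=1).\tag{A.9}$$

*Step 2: depth.* Let $F_n(\theta):=P_n[\theta'X<0]$ and $\delta_n:=(\log n/n)^{1/3}$. At every point $z$, $HD_n(z)$ is within $k/n$ of $\min_uF_n(\theta(z,u))$. In particular, $r_n(z)\le k/n$. Uniformly in $z\in\mathcal Z$ and in bounded $w\perp u_z$,
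$$F_n(\theta_z)-F_n(\theta(z,u_z+\delta_nw))=-\frac{S_n(\theta_z,\delta_n\theta(z,w))}n-\frac{\delta_n^2}2Q_z(w)+o(\delta_n^2).\tag{A.10}$$
Here $\sigma_z(\theta(z,w),-1)^2=m_z(w)$ and $b_n(\delta_n)/n\sim(2d/3)^{1/2}\delta_n^2$. Moreover,
$$\sup_{w\perp u_z}\Big\{\big(2d\,m_z(w)/3\big)^{1/2}-Q_z(w)/2\Big\}=\kappa_z,\tag{A.11}$$
because $\sup_{s>0}(A\sqrt s-Qs^2/2)=\frac34(A^4/2Q)^{1/3}$.

Let $\omega$ be positive and continuous on $\mathcal Z$. Fix $z$ and a nonzero $w\perp u_z$, and let $\tilde z$ be given by Proposition A.1(ii) for the vector $\theta(z,w)$ and $v=-1$. Apply (A.10) at $\tilde z$, with the projection of $w$ onto $u_{\tilde z}^\perp$. Letting $\varepsilon\to0$ and using (A.11), we obtain, almost surely,
$$\liminf_n\ \delta_n^{-2}\sup_z\omega(z)|r_n(z)|\ge\sup_z\omega(z)\kappa_z .$$
This proves (4.2) if some $Q_z$ is singular. Assume from now on that none is.

If $u$ minimizes $F_n(\theta(z,\cdot))$, then (A.9) and Lemma A.2 give
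$$|u-u_z|^2\le C\{(|u-u_z|\log n/n)^{1/2}+\log n/n\}.$$
Hence $|u-u_z|\le C\delta_n$, and $u$ is a positive multiple of $u_z+\delta_nw$ for some $w\perp u_z$ with $|w|\le C$. Proposition A.1(i), (A.10) and (A.11) now give $-r_n(z)\le(\kappa_z+o(1))\delta_n^2$ uniformly in $z$. Therefore
$$\delta_n^{-2}\sup_z\omega(z)|r_n(z)|\to\sup_z\omega(z)\kappa_z\quad\text{a.s.}\tag{A.12}$$
Taking $\omega=1$ gives (4.2).

*Step 3: contours.* Let $z_\ell:=z+\ell u_z$ with $|\ell|\le n^{-1/2}\log n$. The following bounds hold almost surely and uniformly. The Vapnik–Chervonenkis inequality gives $\sup|F_n-F|=O((\log n/n)^{1/2})$, so that
$$F_n(\theta(z_\ell,u))=F(\theta(z,u))+O(n^{-1/2}\log n).$$
By (A.9), all minimizers of the left-hand side satisfy $|u-u_z|\le Cn^{-1/4}(\log n)^{1/2}$. For every $u$ in this range, (A.8), Taylor's formula and Lemma A.2 give
$$F_n(\theta(z_\ell,u))-F_n(\theta(z,u))=f_z\ell+O(n^{-3/4}\log^2n).$$
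Taking minima over this range,
$$HD_n(z_\ell)=HD_n(z)+f_z\ell+O(n^{-3/4}\log^2n).$$

By Theorem 4.1, $R^{(n)}(HD(z))$ is an empirical depth region whose level is within $1/n$ of $HD(z)$. It is convex, so it meets the line through $z$ with direction $u_z$ in an interval. Since $HD_n(z)-HD(z)=o(n^{-1/2}\log n)$, the last display locates the left endpoint of that interval:
$$\ell_n(z)=-\frac{HD_n(z)-HD(z)}{f_z}+O(n^{-3/4}\log^2n).$$
The same argument applies to $D^{(n)}(HD(z))$. Thus $\tilde r_n(z)=-r_n(z)/f_z+o(\delta_n^2)$, and (A.12) with $\omega(z)=1/f_z$ gives (4.3). □

## REFERENCES

[1] AHIDAR-COUTRIX, A. (2026). Bahadur–Kiefer theory for the sliced quantile process. arXiv:2612.23403.

[2] AHIDAR-COUTRIX, A. and BERTHET, P. (2016). Convergence of multivariate quantile surfaces. arXiv:1607.02604.

[3] BAHADUR, R. R. (1966). A note on quantiles in large samples. *Ann. Math. Statist.* **37** 577–580.

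[4] BELLONI, A., CHERNOZHUKOV, V., CHETVERIKOV, D. and FERNÁNDEZ-VAL, I. (2019). Conditional quantile processes based on series or many regressors. *J. Econometrics* **213** 4–29.

[5] BRUNEL, V.-E. (2019). Concentration of the empirical level sets of Tukey's halfspace depth. *Probab. Theory Related Fields* **173** 1165–1196.

[6] CHERNOZHUKOV, V., CHETVERIKOV, D. and KATO, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* **45** 2309–2352.

[7] DEHEUVELS, P. and MASON, D. M. (1990). Bahadur–Kiefer-type processes. *Ann. Probab.* **18** 669–697.

[8] DUDLEY, R. M. and PHILIPP, W. (1983). Invariance principles for sums of Banach space valued random elements and empirical processes. *Z. Wahrsch. Verw. Gebiete* **62** 509–552.

[9] ESSEEN, C. G. (1968). On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* **9** 290–308.

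[10] HALLIN, M., PAINDAVEINE, D. and ŠIMAN, M. (2010). Multivariate quantiles and multiple-output regression quantiles: From $L_1$ optimization to halfspace depth. *Ann. Statist.* **38** 635–669.

[11] HE, X. and SHAO, Q.-M. (1996). A general Bahadur representation of $M$-estimators and its application to linear regression with nonstochastic designs. *Ann. Statist.* **24** 2608–2630.

[12] ILIENKO, A., MOLCHANOV, I. and TURIN, R. (2025). Strong limit theorems for empirical halfspace depth trimmed regions. *Bernoulli* **31**.

[13] KIEFER, J. (1970). Deviations between the sample quantile process and the sample df. In *Nonparametric Techniques in Statistical Inference* 299–319. Cambridge Univ. Press, London.

[14] KIM, J. and POLLARD, D. (1990). Cube root asymptotics. *Ann. Statist.* **18** 191–219.

[15] KLEIN, T. and RIO, E. (2005). Concentration around the mean for maxima of empirical processes. *Ann. Probab.* **33** 1060–1077.

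[16] KOENKER, R. and BASSETT, G. (1978). Regression quantiles. *Econometrica* **46** 33–50.

[17] KONG, L. and MIZERA, I. (2010). Discussion of [10]. *Ann. Statist.* **38** 685–693.

[18] KONG, L. and MIZERA, I. (2012). Quantile tomography: Using quantiles with multivariate data. *Statist. Sinica* **22** 1589–1610.

[19] MASSÉ, J.-C. (2004). Asymptotics for the Tukey depth process, with an application to a multivariate trimmed mean. *Bernoulli* **10** 397–419.

[20] NAGY, S., SCHÜTT, C. and WERNER, E. M. (2019). Halfspace depth and floating body. *Stat. Surv.* **13** 52–118.

[21] NOLAN, D. (1992). Asymptotics for multivariate trimming. *Stochastic Process. Appl.* **42** 157–169.

[22] STUTE, W. (1982). The oscillation behavior of empirical processes. *Ann. Probab.* **10** 86–107.

[23] VAN DER VAART, A. W. and WELLNER, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

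[24] ZHOU, K. Q. and PORTNOY, S. L. (1996). Direct use of regression quantiles to construct confidence sets in linear models. *Ann. Statist.* **24** 287–306.
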